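\documentclass[12pt, a4paper]{amsart}
\usepackage{mathptmx}
\usepackage[top=25mm, bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}

\theoremstyle{definition}
\newtheorem*{orga}{Organization of the paper}

\numberwithin{equation}{section}

\begin{document}

\title{Short Proofs of the Zero-Threshold Discrepancy Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pro-nilfactors, multiple correlation sequences, piecewise syndetic sets, odometers}
\subjclass[2020]{Primary 37A45; Secondary 37A30, 05D10}

\begin{abstract}
  Let $D_0$ be the set of times at which a polynomial multiple correlation of
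  non-negative functions in an ergodic system vanishes, while the same
  correlation on the pro-nilfactor $\mathcal Z_\infty$ is positive. Ouyang,
  Qiu and Ye proved that $D_0$ can have positive upper density but is never
  piecewise syndetic. We give short proofs of both theorems. For the first we
  write down an example using congruences; its discrepancy set has lower
  density as close to $1$ as we wish. For the second we merge finitely many
  translates of the correlation into a single correlation, which removes the
  need for nilsequences and null-sequences.
\end{abstract}

\maketitle

\section{Introduction}

We describe the setting, state the two theorems, and compare the proofs given
here with the original ones.

\subsection{Background}

\subsubsection{Characteristic factors}

Since Furstenberg's proof of Szemer\'edi's theorem~\cite{F77}, multiple
ergodic averages have been studied by passing to a \emph{characteristic
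factor}: one onto which the functions can be projected without changing the
limit. Host--Kra~\cite{HK05} and Ziegler~\cite{TZ07} showed that the
pro-nilfactors $\mathcal Z_k$ of an ergodic system play this role for linear
iterates. Host--Kra~\cite{HK05B} and Leibman~\cite{Le05} did the same for
polynomial iterates. We work with
$\mathcal Z_\infty:=\bigvee_{k\ge1}\mathcal Z_k$ and abbreviate
$\tilde f:=\mathbb E(f\mid\mathcal Z_\infty)$.

\subsubsection{Multiple correlation sequences}

Let $\mathcal P_0$ be the set of $p\in\mathbb Z[t]$ with $p(0)=0$. An ergodic
system $(X,\mu,T)$, distinct polynomials $p_1,\ldots,p_d\in\mathcal P_0$ and
non-negative functions $f_1,\ldots,f_d\in L^\infty(\mu)$ determine two
sequences,
\begin{equation}\label{eq:alpha-beta}
  \alpha(n):=\int_X\prod_{i=1}^dT^{p_i(n)}f_i\,d\mu,
  \qquad
  \beta(n):=\int_X\prod_{i=1}^dT^{p_i(n)}\tilde f_i\,d\mu.
\end{equation}
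By work of Bergelson--Host--Kra~\cite{BHK05} and Leibman~\cite{Le10}, each of
them is a nilsequence plus a null-sequence, that is, one tending to zero in
uniform density. The difference $\alpha-\beta$ is also a null-sequence; see
the proof of \cite[Theorem~5.8]{GKLMRR}. Neither fact is used below.

\subsubsection{Positivity on the pro-nilfactor}

Approximation in density does not tell a small positive value from zero. To
compare the times at which the two sequences are positive, put
\[
  R_\alpha:=\{n\in\mathbb Z:\alpha(n)>0\},
  \qquad
  R_\beta:=\{n\in\mathbb Z:\beta(n)>0\},
  \qquad
  D_0:=R_\beta\setminus R_\alpha.
\]
Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson showed that the
analogue of $D_0$ for open sets in a minimal system is not piecewise
syndetic~\cite[Theorem~A]{GKLMRR}. Kousek~\cite{Kou26} later proved this with
a pro-nilfactor of finite step. For ergodic systems,
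\cite[Question~5.9]{GKLMRR} asks the following.

\begin{ques}\label{ques}
  Must $D_0$ have upper Banach density zero?
\end{ques}

\subsection{Main results}

Ouyang, Qiu and Ye~\cite{OQY} answered Question~\ref{ques} in the negative
with an example in which $D_0$ has positive upper density. We prove their
theorem in a stronger form.

\begin{Maintheorem}\label{thm:A}
  For every $\varepsilon\in(0,1)$ there are an ergodic system $(X,\mu,T)$ and
  sets $A,B\subseteq X$ of positive measure with the following property. For
  $p_1(n)=0$, $p_2(n)=n$, $f_1=\mathbf 1_A$ and $f_2=\mathbf 1_B$, we have
  $R_\beta=\mathbb Z$ and
  \[
    |D_0\cap[-N,N]|\ge(1-\varepsilon)(2N+1)
    \qquad\text{for all }N\ge1.
  \]
  In particular, $D_0$ has positive upper density.
\end{Maintheorem}

Their second theorem is the following.

\begin{Maintheorem}\label{thm:B}
  For every ergodic system $(X,\mu,T)$, all distinct
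  $p_1,\ldots,p_d\in\mathcal P_0$ and all non-negative
  $f_1,\ldots,f_d\in L^\infty(\mu)$, the set $D_0$ is not piecewise syndetic.
\end{Maintheorem}

A set of upper Banach density $1$ is thick, hence piecewise syndetic. So
Theorem~\ref{thm:A} is sharp, in the sense that $D_0$ never has density $1$.

The example in~\cite{OQY} starts from an open neighborhood of a dense subset
of the Cantor set. An averaging estimate and the Baire category theorem then
produce a rotation of the circle along which the covariogram of this open set
is summable over a set of times of positive upper density. We keep two ideas
from that construction. One is to use the product of a rotation and a
Bernoulli shift, whose coordinates destroy unwanted intersections. The other
is to control the difference of two small pieces at the scale of the larger
piece, as in \cite[Lemma~3.1]{OQY}. Our rotation, however, is a product of two
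odometers, and the pieces lie along its two axes. All the sets are then
explicit, and the only estimate is a count of integers in residue classes.

For Theorem~\ref{thm:B}, the task is to make finitely many translates of
$\alpha$ positive at once, along a syndetic set. In~\cite{OQY} this is done by
multiplying the corresponding translates of $\beta$. That route calls for
multiple recurrence for commuting transformations on a power of $X$, the
nilsequence decomposition, the nullity of $\alpha-\beta$, and several lemmas
to pass between them. We instead shift the integrands against one another and
multiply them \emph{inside} the integral. The result is one polynomial
correlation on $X$, to which the classical convergence and recurrence theorems
(Theorems~\ref{thm:HKL} and~\ref{thm:BL}) apply directly. Both of these also
underlie the original proof.

The plan of treating finitely many translates simultaneously and then counting
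comes from the topological setting of~\cite{GKLMRR}, and is followed
in~\cite{OQY,Kou26} as well. The last paragraph of Section~\ref{sec:B}
reproduces the counting argument of \cite[Lemma~2.1]{GKLMRR}, in the form
isolated in \cite[Lemma~2.2]{Kou26}. We claim no priority for the device of
separating polynomial tuples by an auxiliary polynomial; our point is that here
it replaces the whole nilsequence argument.

\begin{orga}
  Section~\ref{sec:prelim} fixes terminology, quotes the two theorems we need,
  and identifies the pro-nilfactor of our example. Theorems~\ref{thm:A}
  and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}, which are
  independent of each other.
\end{orga}

\section{Preliminaries}\label{sec:prelim}

\subsection{Subsets of integers}

An \emph{interval} is a finite set of consecutive integers. A subset of
$\mathbb Z$ is \emph{thick} if it contains intervals of every length, and
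\emph{syndetic} if its complement is not thick. Thus a syndetic set meets
every thick set, and it meets every interval of some fixed length. The sets
$E\cap H$ with $E$ syndetic and $H$ thick are called \emph{piecewise
syndetic}.

\subsection{Pro-nilfactors and polynomial averages}

Systems are invertible and act on standard probability spaces. Functions are
real-valued, and $Tf:=f\circ T$. In an ergodic system, the Host--Kra seminorms
of $f\in L^\infty(\mu)$ are given by
\begin{equation}\label{eq:seminorms}
  \|f\|_{U^1}=\Bigl|\int_Xf\,d\mu\Bigr|,
  \qquad
  \|f\|_{U^{k+1}}^{2^{k+1}}
  =\lim_{N\to\infty}\frac1N\sum_{n=1}^N\|f\cdot T^nf\|_{U^k}^{2^k}.
\end{equation}
The factor $\mathcal Z_k$ is determined by the property that
$\mathbb E(f\mid\mathcal Z_k)=0$ if and only if $\|f\|_{U^{k+1}}=0$, and
$\mathcal Z_1$ is the Kronecker factor; see~\cite{HK05}.

Call a finite family in $\mathbb Z[t]$ \emph{admissible} if its members and
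their pairwise differences are all non-constant.

\begin{theorem}[Host--Kra~\cite{HK05B}; Leibman~{\cite[Theorems~1 and~3]{Le05}}]
\label{thm:HKL}
  Let $(X,\mu,T)$ be ergodic and let $q_1,\ldots,q_r$ be admissible. For all
  $h_1,\ldots,h_r\in L^\infty(\mu)$, the averages
  \[
    \frac1{N-M}\sum_{n=M}^{N-1}\prod_{j=1}^rT^{q_j(n)}h_j
  \]
  converge in $L^2(\mu)$ as $N-M\to\infty$. There is $k\ge1$ such that the
  limit is zero whenever $\|h_j\|_{U^k}=0$ for some $j$.
\end{theorem}

All seminorms of $h_j-\tilde h_j$ vanish. So, replacing the functions one at a
time, we see that the limit is the same for $\tilde h_1,\ldots,\tilde h_r$ as
for $h_1,\ldots,h_r$.

\begin{theorem}[Bergelson--Leibman~\cite{BL96}]\label{thm:BL}
  If $(X,\mu,T)$ is a system, $\mu(C)>0$ and $q_1,\ldots,q_r\in\mathcal P_0$,
  then
  \[
    \liminf_{N\to\infty}\frac1N\sum_{n=1}^N
    \mu\Bigl(\bigcap_{j=1}^rT^{-q_j(n)}C\Bigr)>0.
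  \]
\end{theorem}

\subsection{The pro-nilfactor of a rotation times a Bernoulli shift}

Let $\Omega:=\{-1,1\}^{\mathbb Z}$ carry the uniform product measure $\nu$ and
the shift $(S\omega)_i=\omega_{i+1}$. The next lemma is standard (compare
\cite[Lemma~2.5]{OQY}), and follows directly from \eqref{eq:seminorms}.

\begin{lemma}\label{lem:factor}
  Let $R$ be an ergodic rotation of a compact metrizable abelian group $G$
  with Haar measure $m$. Then $(G\times\Omega,m\times\nu,R\times S)$ is
  ergodic, and its factor $\mathcal Z_\infty$ is $G$. That is, $\tilde f$ is
  obtained from $f$ by integrating over $\Omega$.
\end{lemma}

\begin{proof}
  The system is ergodic because $S$ is weakly mixing. Consider the functions
  \[
    f(z,\omega)=g(z)\prod_{i\in J}\omega_i,
    \qquad g\in L^\infty(m),\quad J\subseteq\mathbb Z\text{ finite and non-empty}.
  \]
  Each has integral zero. For $n\ge1$, the product $f\cdot(R\times S)^nf$ is of
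  the same form, since $J\mathbin{\triangle}(J+n)\ne\emptyset$. By induction on
  $k$ in \eqref{eq:seminorms}, all these functions satisfy $\|f\|_{U^k}=0$ for
  every $k$, so they are orthogonal to $L^2(\mathcal Z_\infty)$. Their span is
  dense in the orthogonal complement of $L^2(G)$, whence
  $L^2(\mathcal Z_\infty)\subseteq L^2(G)$. Conversely, the rotation $G$ is
  contained in the Kronecker factor $\mathcal Z_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Fix an integer $a\ge1+4/\varepsilon$ and let $b:=a+1$. Let
$G:=\mathbb Z_a\times\mathbb Z_b$ be the product of the groups of $a$-adic and
$b$-adic integers. By the Chinese remainder theorem the multiples of $(1,1)$
are dense in $G$, so the rotation by $(1,1)$ is ergodic. Thus
Lemma~\ref{lem:factor} applies to
\[
  X:=G\times\Omega,
  \qquad
  \mu:=m\times\nu,
  \qquad
  T(x,y,\omega):=(x+1,y+1,S\omega).
\]
For $j\in\mathbb Z$, define the following sets of positive measure:
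\begin{align*}
  U_j&:=\{(x,y)\in G:\ x\equiv-j \bmod a^{|j|+1},\ \ y\equiv0 \bmod b^{|j|+1}\},\\
  V_j&:=\{(x,y)\in G:\ x\equiv0 \bmod a^{|j|+1},\ \ y\equiv j \bmod b^{|j|+1}\}
       =U_j+(j,j),\\
  \Omega_j&:=\{\omega\in\Omega:\ \omega_i=1\text{ whenever }|i|\le|j|\}.
\end{align*}
Put
\[
  A:=\bigcup_{j\in\mathbb Z}U_j\times\Omega_j,
  \qquad
  B:=\bigcup_{k\in\mathbb Z}V_k\times\{\omega:\omega_0=-1\}.
\]

\medskip
\noindent\emph{Step 1: $\beta$ is positive everywhere.}
Let $n\in\mathbb Z$. By Lemma~\ref{lem:factor}, we have
$\tilde f_1\ge\nu(\Omega_n)\mathbf 1_{U_n}$ and
$\tilde f_2\ge\frac12\mathbf 1_{V_n}$. Since $V_n=U_n+(n,n)$, it follows that
\[
  \beta(n)\ge\tfrac12\,\nu(\Omega_n)\,m(U_n)>0.
\]

\medskip
\noindent\emph{Step 2: $\alpha$ is rarely positive.}
Suppose that $\alpha(n)=\mu(A\cap T^{-n}B)>0$, and take a point
$(x,y,\omega)\in A\cap T^{-n}B$. For some $j,k\in\mathbb Z$,
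\[
  (x,y)\in U_j,
  \qquad
  \omega\in\Omega_j,
  \qquad
  (x+n,y+n)\in V_k,
  \qquad
  \omega_n=-1.
\]
The two conditions on $\omega$ force $|j|<|n|$. If $|j|\le|k|$, then
$x\equiv-j$ and $x+n\equiv0$ modulo $a^{|j|+1}$. If $|k|<|j|$, then $y\equiv0$
and $y+n\equiv k$ modulo $b^{|k|+1}$. Taking $\ell=j$ in the first case and
$\ell=k$ in the second, we find an integer $\ell$ such that
\[
  |\ell|<|n|
  \qquad\text{and}\qquad
  n\equiv\ell \text{ modulo } a^{|\ell|+1}\text{ or modulo }b^{|\ell|+1}.
\]
For $|\ell|<N$ and $r\ge1$, the number of integers
$n\in[-N,N]\setminus\{\ell\}$ with $n\equiv\ell\bmod r$ is
$\lfloor(N-\ell)/r\rfloor+\lfloor(N+\ell)/r\rfloor\le2N/r$. Therefore
\[
  |R_\alpha\cap[-N,N]|
  \le2N\sum_{\ell\in\mathbb Z}\bigl(a^{-|\ell|-1}+b^{-|\ell|-1}\bigr)
  \le2N\cdot\frac4{a-1}
  \le2N\varepsilon.
\]
By Step~1, $D_0=\mathbb Z\setminus R_\alpha$, and Theorem~\ref{thm:A}
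follows.\qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Throughout this section $(X,\mu,T)$ is ergodic. We begin with a single
correlation.

\begin{lemma}\label{lem:single}
  Let $q_1,\ldots,q_r$ be admissible and let $h_1,\ldots,h_r\in L^\infty(\mu)$
  be non-negative. If $\prod_{j}T^{q_j(0)}\tilde h_j$ is positive on a set of
  positive measure, then
  \[
    \gamma(n):=\int_X\prod_{j=1}^rT^{q_j(n)}h_j\,d\mu
  \]
  is positive on a syndetic set of integers $n$.
\end{lemma}

\begin{proof}
  For some $\eta>0$, the set $C:=\bigcap_j\{T^{q_j(0)}\tilde h_j>\eta\}$ has
  positive measure. Theorems~\ref{thm:HKL} and~\ref{thm:BL} give
  \begin{align*}
    \lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}\gamma(n)
    &=\lim_{N\to\infty}\frac1N\sum_{n=1}^N
      \int_X\prod_{j=1}^rT^{q_j(n)}\tilde h_j\,d\mu\\
    &\ge\eta^r\liminf_{N\to\infty}\frac1N\sum_{n=1}^N
      \mu\Bigl(\bigcap_{j=1}^rT^{-(q_j(n)-q_j(0))}C\Bigr)>0.
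  \end{align*}
  Hence $\gamma$ cannot vanish on arbitrarily long intervals.
\end{proof}

Now let $p_i$ and $f_i$ be as in Theorem~\ref{thm:B}. Whether $\alpha(n)$ is
positive is unaffected by applying a power of $T$ to its integrand. We use this
freedom to combine several integrands.

\begin{lemma}\label{lem:merge}
  For every non-empty finite set $F\subseteq R_\beta$, the set
  $\{n\in\mathbb Z:F+n\subseteq R_\alpha\}$ is syndetic.
\end{lemma}

\begin{proof}
  Write $F=\{n_1,\ldots,n_s\}$. Each set
  $C_j:=\{\prod_iT^{p_i(n_j)}\tilde f_i>0\}$ has positive measure. By
  ergodicity, we can choose integers $c_1,\ldots,c_s$ one after another so that
  $\bigcap_jT^{-c_j}C_j$ has positive measure. Fix an integer $e\ge1$ exceeding
  the degree of every $p_i$, and set
  \[
    q_{j,i}(n):=p_i(n_j+n)+c_j+jn^e,
    \qquad 1\le j\le s,\quad 1\le i\le d.
  \]
  This family is admissible. Indeed, $q_{j,i}$ has leading term $jn^e$, and for
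  $i\ne i'$ the difference $q_{j,i}-q_{j,i'}$ is a translate of the
  non-constant polynomial $p_i-p_{i'}$. Moreover,
  $\prod_{j,i}T^{q_{j,i}(0)}\tilde f_i$ is positive on
  $\bigcap_jT^{-c_j}C_j$. By Lemma~\ref{lem:single}, there is a syndetic set of
  $n$ for which
  \[
    0<\int_X\prod_{j,i}T^{q_{j,i}(n)}f_i\,d\mu
    =\int_X\prod_{j=1}^sT^{c_j+jn^e}
    \Bigl(\prod_{i=1}^dT^{p_i(n_j+n)}f_i\Bigr)\,d\mu.
  \]
  For such $n$, none of the $s$ non-negative functions in parentheses vanishes
  almost everywhere. This says that $\alpha(n_j+n)>0$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  The integral of $f_i$ over the $\mathcal Z_\infty$-measurable set
  $\{\tilde f_i=0\}$ is zero, so $f_i$ vanishes almost everywhere on that set.
  Comparing the integrands in \eqref{eq:alpha-beta} gives
  $R_\alpha\subseteq R_\beta$.

  Suppose that $D_0=E\cap H$, where $H$ is thick and $E$ meets every interval
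  of length $L$. Choose an interval $I$ of length $L$ for which
  $F:=I\cap R_\beta$ has the largest possible cardinality; $F$ is non-empty
  because $D_0$ is. The set $\{n:I+n\subseteq H\}$ is thick, so by
  Lemma~\ref{lem:merge} it contains some $n$ with $F+n\subseteq R_\alpha$. The
  interval $I+n$ then contains $|F|$ points of $R_\alpha$, and also a point of
  $E\cap H=R_\beta\setminus R_\alpha$. Hence $|(I+n)\cap R_\beta|\ge|F|+1$,
  contrary to the choice of $I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK05}
V.~Bergelson, B.~Host and B.~Kra,
\emph{Multiple recurrence and nilsequences}, with an appendix by I.~Ruzsa,
Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{BL96}
V.~Bergelson and A.~Leibman,
\emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems},
J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{F77}
H.~Furstenberg,
\emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on
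arithmetic progressions},
J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{GKLMRR}
D.~Glasscock, A.~Koutsogiannis, A.~N.~Le, J.~Moreira, F.~K.~Richter and
D.~Robertson,
\emph{A structure theorem for polynomial return-time sets in minimal systems},
arXiv:2511.02080 (2025).

\bibitem{HK05}
B.~Host and B.~Kra,
\emph{Nonconventional ergodic averages and nilmanifolds},
Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{HK05B}
B.~Host and B.~Kra,
\emph{Convergence of polynomial ergodic averages},
Israel J. Math. \textbf{149} (2005), 1--19.

\bibitem{Kou26}
I.~Kousek,
\emph{A refined structure theorem for polynomial return-time sets in minimal
systems},
arXiv:2607.18987 (2026).

\bibitem{Le05}
A.~Leibman,
\emph{Convergence of multiple ergodic averages along polynomials of several
variables},
Israel J. Math. \textbf{146} (2005), 303--315.

\bibitem{Le10}
A.~Leibman,
\emph{Multiple polynomial correlation sequences and nilsequences},
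Ergodic Theory Dynam. Systems \textbf{30} (2010), 841--854.

\bibitem{OQY}
K.~Ouyang, J.~Qiu and X.~Ye,
\emph{Zero-threshold discrepancies for multiple correlation sequences},
arXiv:2606.25581 (2026).

\bibitem{TZ07}
T.~Ziegler,
\emph{Universal characteristic factors and Furstenberg averages},
J. Amer. Math. Soc. \textbf{20} (2007), 53--97.

\end{thebibliography}

\end{document}
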